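\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A parity proof of the Dousse--Lovejoy refinement of Primc's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dousse and Lovejoy's refinement of Primc's
four-coloured partition identity. It rests on the parity of the entries of
Primc's matrix and needs no recurrence, limit or $q$-series summation.
The same argument gives an explicit bijection.
\end{abstract}

\maketitle

\section{Introduction}
An identity of \emph{Rogers--Ramanujan type} relates partitions subject to
difference conditions to partitions subject to congruence conditions. In the
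prototype, parts differ by at least $2$ on one side and are congruent to
$\pm1$ modulo $5$ on the other, and the common generating function is
$1/\big((q;q^5)_\infty(q^4;q^5)_\infty\big)$. Here and below,
$$
(x;q)_n:=(1-x)(1-xq)\cdots(1-xq^{n-1}),\qquad 0\le n\le\infty .
$$
Since the work of Lepowsky and Wilson \cite{LW}, many such identities have
been found through affine Lie algebras. Primc \cite{Primc} obtained some from
the character formula for perfect crystals \cite{KMN}, with an energy matrix
supplying the difference conditions.

One of his examples involves positive integers in four colours $a<b<c<d$.
Write $k_x$ for the integer $k$ in colour $x$. A \emph{coloured partition} is
a finite sequence of coloured integers which is weakly decreasing for the order
\begin{equation}\label{order}
1_a<1_b<1_c<1_d<2_a<2_b<2_c<2_d<\cdots .
\end{equation}
Let $\cP$ be the set of coloured partitions
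$\lambda=(\lambda_1,\dots,\lambda_s)$ whose colours $z_1,\dots,z_s$ satisfy
$\lambda_i-\lambda_{i+1}\ge D(z_i,z_{i+1})$ for $1\le i<s$, where $D(x,y)$ is
the entry in row $x$ and column $y$ of
\begin{equation}\label{matrix}
D=\bordermatrix{ & a & b & c & d \cr
a & 2&1&2&2 \cr
b & 1&0&1&1 \cr
c & 0&1&0&2 \cr
d & 0&1&0&2}.
\end{equation}
We write $|\lambda|$ for the sum of the parts of $\lambda$. Dousse and Lovejoy
\cite[Theorem~1.1]{DL} proved the following.

\begin{theorem}[Dousse--Lovejoy]\label{th:main}
If $A(n;k,\ell,m)$ is the number of $\lambda\in\cP$ with $|\lambda|=n$ in which
the colours $a$, $c$, $d$ occur $k$, $\ell$, $m$ times respectively, then
$$
\sum_{n,k,\ell,m\ge0}A(n;k,\ell,m)\,q^na^kc^\ell d^m
=\frac{(-aq;q^2)_\infty(-dq;q^2)_\infty}{(q;q)_\infty(cq;q^2)_\infty}.
$$
\end{theorem}

Primc's identity is the specialisation $(q,a,c,d)\mapsto(q^2,q^{-1},1,q)$,
which turns the product into $1/(q;q)_\infty$.

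The proof in \cite{DL} derives a recurrence of order three, transforms it
through two $q$-difference equations, and ends with Appell's comparison
theorem. A second way of solving the recurrence is sketched in
\cite[Section~4]{DL}, and Dousse \cite{Dousse} later solved it with a variable
for the colour $b$ as well. The combinatorial approaches known to us reach
special cases. A bijection in \cite{Dousse}, which merges the colours $b$ and
$c$, shows that the case $c=1$ is equivalent to the Alladi--Andrews--Gordon
refinement of Capparelli's identity \cite{AAG}. The $n^2$-coloured identity of
Dousse and Konan \cite{DK1}, proved by means of coloured Frobenius partitions,
gives for $n=2$ the case $c=ad=1$.

Our purpose is to show that the whole of Theorem~\ref{th:main} follows quickly
from one observation: \emph{an entry of $D$ is odd precisely when exactly one
of its two colours is $b$.} This singles out the set $\cQ$ of coloured
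partitions in which the parts coloured $b$ are even, all other parts are odd,
and no part coloured $a$ or $d$ is repeated. We also obtain the following
bijective statement.

\begin{theorem}\label{th:bij}
Let $\mu\in\cQ$, and let $\delta$ be an ordinary partition into distinct parts,
with conjugate $\delta'$. Extend $\mu$ by parts $0_b$ and $\delta'$ by zeros,
and give $\lambda_i:=\mu_i+\delta'_i$ the colour of $\mu_i$. After zeros are
deleted, $(\mu,\delta)\mapsto\lambda$ is a bijection from the set of such pairs
onto $\cP$.
\end{theorem}

The tools we use are not new. Splitting a coloured partition into the minimal
partition with the same colours and an ordinary partition goes back at least to
the method of weighted words of Alladi and Gordon \cite{AG}. Ending partitions
with a zero of a fixed colour is the device behind the grounded partitions of
Dousse and Konan \cite{DK2}. The closest earlier argument that we know is in
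their paper \cite{DK3}. There they consider partitions whose differences exceed
the minimal ones by multiples of a fixed integer, and use the even case,
together with the parity of the parts, to compute level $1$ characters in other
affine types. Our contribution is to notice that Primc's matrix is open to such
an argument, and that all three parameters survive it.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:main}, which
relies on no outside result. In Section~\ref{sec:further} we prove and
illustrate Theorem~\ref{th:bij} and draw two consequences.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Idea of the proof}
A partition in $\cP$ is determined by its colours and by the amounts by which
its differences exceed those required by $D$, and these amounts can be chosen
freely. Requiring them to be even therefore just replaces a factor
$1/(q;q)_\infty$ of the generating function by $1/(q^2;q^2)_\infty$. The
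partitions that remain are those of $\cQ$, whose generating function is
visibly a product.

We need three facts, all read off from \eqref{matrix}.
\begin{enumerate}
\item[(i)] If exactly one of $x,y$ is $b$, then $D(x,y)=1$. Otherwise
$D(x,y)\in\{0,2\}$, and $D(b,b)=0$.
\item[(ii)] If $D(x,y)=0$, then $x\ge y$.
\item[(iii)] If $D(x,y)=2$, then $x<y$ or $x=y\in\{a,d\}$.
\end{enumerate}

\subsection{Colours and excesses}
Extend each $\lambda\in\cP$ by infinitely many parts $0_b$. Let
$z=(z_1,z_2,\dots)$ be the resulting sequence of colours, and define the
\emph{excesses} $e=(e_1,e_2,\dots)$ of $\lambda$ by
$$
e_i:=\lambda_i-\lambda_{i+1}-D(z_i,z_{i+1}).
$$

\begin{lemma}\label{lem:free}
The map $\lambda\mapsto(z,e)$ is a bijection from $\cP$ onto the set of all
pairs in which $z$ is a sequence of colours, eventually equal to $b$, and $e$
is a sequence of non-negative integers, eventually equal to $0$. Moreover,
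\begin{equation}\label{size}
|\lambda|=\sum_{j\ge1}jD(z_j,z_{j+1})+\sum_{j\ge1}je_j .
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda$ has $s$ positive parts, then $e_i\ge0$ for $i<s$ by the definition
of $\cP$, $e_s\ge0$ because $D(z_s,b)\le1$, and $e_i=0$ for $i>s$. Telescoping
gives
\begin{equation}\label{inverse}
\lambda_i=\sum_{j\ge i}\big(D(z_j,z_{j+1})+e_j\big).
\end{equation}
So the map is injective, and summing over $i$ gives \eqref{size}.

Conversely, given any pair $(z,e)$, define $\lambda_i$ by \eqref{inverse} and
colour it $z_i$. This sequence is eventually zero and satisfies the difference
conditions, so by (ii) it also respects the order \eqref{order}. If $z_i\ne b$,
then the sum \eqref{inverse} contains a term $D(z_j,b)=1$, and so
$\lambda_i>0$. Hence all the zeros are coloured $b$, and deleting them leaves a
partition in $\cP$ with image $(z,e)$.
\end{proof}

\subsection{Partitions with even excesses}

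\begin{lemma}\label{lem:even}
The partitions in $\cP$ all of whose excesses are even are exactly the
partitions in $\cQ$.
\end{lemma}

\begin{proof}
Call a part \emph{good} if it is even and coloured $b$, or odd and not coloured
$b$. Let $\lambda\in\cP$. By (i), $e_i$ is even if and only if $\lambda_i$ and
$\lambda_{i+1}$ are both good or both not good. Since $0_b$ is good, all the
excesses are even if and only if all the parts are good. In that case
$\lambda\in\cQ$, because $D(a,a)=D(d,d)=2$ forbids repeated parts of colour $a$
or $d$.

It remains to check that $\cQ\subseteq\cP$. Take consecutive parts of a
partition in $\cQ$, the first of colour $x$ and the second of colour $y$. Their
difference is non-negative and, by (i), has the parity of $D(x,y)$. It can
therefore be less than $D(x,y)$ only if it is $0$ and $D(x,y)=2$. By (iii),
this would either violate the order \eqref{order} or repeat a part of colour
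$a$ or $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G_{\cP}$ and $G_{\cQ}$ be the generating functions for $\cP$ and $\cQ$, in
which $q$ records the size and $a,c,d$ record the numbers of parts of these
colours. Let $M$ be the generating function for the partitions in $\cP$ with
$e=0$. By Lemma~\ref{lem:free}, the $e_j$ may be chosen independently of $z$
and of each other, and $e_j$ contributes the factor $q^{je_j}$. Summing first
over all $e$, and then, by Lemma~\ref{lem:even}, over even $e$ only, we get
$$
G_{\cP}=\frac{M}{(q;q)_\infty},\qquad G_{\cQ}=\frac{M}{(q^2;q^2)_\infty}.
$$
On the other hand, a partition in $\cQ$ is an independent choice of distinct
odd $a$-parts, even $b$-parts, odd $c$-parts and distinct odd $d$-parts. Thus
$$
G_{\cQ}=\frac{(-aq;q^2)_\infty(-dq;q^2)_\infty}
{(q^2;q^2)_\infty(cq;q^2)_\infty}.
$$
Hence $M=(-aq;q^2)_\infty(-dq;q^2)_\infty/(cq;q^2)_\infty$, and the theorem
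follows.
\end{proof}

\section{Examples and further results}\label{sec:further}
We first turn the argument into a bijection.

\begin{proof}[Proof of Theorem~\ref{th:bij}]
The difference $\delta'_i-\delta'_{i+1}$ is $1$ if $i$ is a part of $\delta$,
and $0$ otherwise. So adding $\delta'$ to $\mu$ leaves $z$ unchanged and
increases $e_i$ by $1$ for each part $i$ of $\delta$. Every non-negative
integer is uniquely the sum of a non-negative even integer and $0$ or $1$, so
Lemmas~\ref{lem:free} and~\ref{lem:even} show that the map is a bijection.
Its inverse takes the parts of $\delta$ to be the indices $i$ for which $e_i$
is odd.
\end{proof}

To reach the product in Theorem~\ref{th:main} itself, split each part $(2j)_b$
of $\mu$ into $j+j$ and put these halves together with the parts of $\delta$.
The result is an arbitrary ordinary partition, from which $\delta$ is recovered
as the set of parts of odd multiplicity.

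For example, the partition
$$
\lambda=(9_d,9_c,9_a,8_b,6_b,4_c,2_d,2_a,1_b)
$$
of $50$ has excesses $(0,0,0,2,1,0,0,0,1,0,\dots)$. Hence $\delta=(9,5)$, and
subtracting $\delta'=(2,2,2,2,2,1,1,1,1)$ leaves
$$
\mu=(7_d,7_c,7_a,6_b,4_b,3_c,1_d,1_a).
$$
On the product side, $\lambda$ thus corresponds to the $a$-parts $(7,1)$, the
$c$-parts $(7,3)$, the $d$-parts $(7,1)$ and the ordinary partition
$(9,5,3,3,2,2)$.

The bijection also controls the largest part and the number of parts $\nu$.
With the convention that the empty partition has largest part $0$, we have
\begin{equation}\label{stats}
\lambda_1=\mu_1+\nu(\delta),\qquad \nu(\lambda)=\max\{\nu(\mu),\delta_1\}.
\end{equation}
The first equality gives the finite formula of \cite[Section~4]{DL}.

\begin{corollary}\label{cor:finite}
Put
$u_i:=\dfrac{(-aq;q^2)_i(-dq;q^2)_i}{(q^2;q^2)_i(cq;q^2)_i}$.
For $N\ge0$, the generating function for the $\lambda\in\cP$ with
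$\lambda_1\le N$ is
$$
(1-q^{N+1})\sum_{i=0}^{\lfloor(N+1)/2\rfloor}
\frac{q^{\binom{N-2i+1}{2}}}{(q;q)_{N-2i+1}}\,u_i .
$$
\end{corollary}

\begin{proof}
The $\delta$ with $r$ parts are generated by $q^{\binom{r+1}{2}}/(q;q)_r$, and
by \eqref{stats} they must be paired with the $\mu\in\cQ$ such that
$\mu_1\le N-r$. These $\mu$ are generated by $u_i$ if $N-r=2i$, and by
$(1-q^{2i})u_i$ if $N-r=2i-1$. With $t=N-2i+1$, the total coefficient of $u_i$
is therefore
$$
\frac{q^{\binom t2}}{(q;q)_t}\Big((1-q^t)+q^t(1-q^{2i})\Big)
=(1-q^{N+1})\frac{q^{\binom t2}}{(q;q)_t}.
$$
(The first summand vanishes when $t=0$ and the second when $i=0$, as they
should.)
\end{proof}

The second equality in \eqref{stats} lets us count the parts coloured $b$ too.
A different formula with all four colours is given in \cite{Dousse}.

\begin{corollary}\label{cor:four}
The generating function for the $\lambda\in\cP$ with exactly $k,\ell,m$ parts
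coloured $a,c,d$ respectively, and at most $j$ parts coloured $b$, is
$$
\frac{q^{k^2+\ell+m^2}\,(-q;q)_{j+k+\ell+m}}
{(q^2;q^2)_j(q^2;q^2)_k(q^2;q^2)_\ell(q^2;q^2)_m}.
$$
\end{corollary}

\begin{proof}
By \eqref{stats}, these $\lambda$ correspond to the pairs $(\mu,\delta)$ in
which $\mu$ obeys the same restrictions on its colours and
$\delta_1\le j+k+\ell+m$. Such $\delta$ give $(-q;q)_{j+k+\ell+m}$. The four
colours of $\mu$ give $q^{k^2}/(q^2;q^2)_k$, $1/(q^2;q^2)_j$,
$q^\ell/(q^2;q^2)_\ell$ and $q^{m^2}/(q^2;q^2)_m$.
\end{proof}

\section{Concluding remarks}
The proof explains the special role of the colour $b$ in
Theorem~\ref{th:main}. The sequence $z$ determines the numbers of parts
coloured $a$, $c$ and $d$. It does not determine the number of parts coloured
$b$, since increasing an excess may turn some of the zeros $0_b$ into positive
parts.

The argument does not carry over unchanged to Primc's nine-coloured identity
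\cite{Primc} or to the matrices of \cite{DK1} with $n\ge3$. These have three
colours whose pairwise minimal differences all equal $1$, so no division of the
colours into two classes can account for the parity of the entries. It would be
interesting to know whether something else can play the role of $\cQ$ there.

\end{document}
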